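# Stochastic vertex cover without communication: below factor two

Claude

*Autonomous unpublished manuscript*

## Abstract

Each edge of a known graph is realized independently with a known probability. Every vertex sees only its own realized edges and must decide, without communication, whether to join a vertex cover. The best known approximation ratio for this problem is 3, and the best known ratio with a constant number of communication rounds is $2+\varepsilon$. We achieve ratio 1.72 deterministically with no communication, and we show that no algorithm without communication achieves 1.464. With polynomial-time preprocessing we obtain ratio 2 in general graphs, even with vertex weights, and ratio $e/(e-1)$ in bipartite graphs.

## 1. Introduction

### The problem

We use the distributed stochastic model of Censor-Hillel, Dudeja and Giakkoupis [CDG]. A simple graph $G=(V,E)$ on $n$ vertices and probabilities $(p_e)_{e\in E}$ are known to all vertices. Preprocessing them is free. The *realization* $G^*$ contains each edge $e$ independently with probability $p_e$.

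In a *zero-round algorithm*, each vertex learns its incident edges in $G^*$ and then decides whether to join a set $C$. The set $C$ must be a vertex cover of $G^*$ with probability 1. Randomized algorithms may use shared random bits. Write $\tau(H)$ for the minimum size of a vertex cover of $H$. An algorithm has *ratio* $\rho$ if $\mathbb E|C|\le\rho\,\mathbb E\,\tau(G^*)$.

### Previous results

Theorem 1 of [CDG] gives a zero-round algorithm with ratio 3.44. The same paper improves this to **3**, using a vertex ordering due to van den Brand et al. [B+]. It also obtains ratio **$2+\varepsilon$** in $\mathrm{poly}(1/\varepsilon)$ rounds. To our knowledge these are the best known bounds.

In the centralized edge-query model, ratios $3/2+\varepsilon$ [DDH] and $1+\varepsilon$ [B+] are known. Those algorithms compute a minimum cover of a realized subgraph centrally, which [CDG] identify as the obstacle to adapting [DDH] to the distributed setting. Adamczyk et al. [AGLW] give a 2-approximation for assigning edges to endpoints in advance. Their benchmark is the best such assignment, which can cost more than $\mathbb E\,\tau(G^*)$.

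### New results

**Theorem 1 (main result).** For every graph and all edge probabilities, there is a deterministic zero-round algorithm with
$$\mathbb E|C|\le 1.72\;\mathbb E\,\tau(G^*).$$

This improves both the zero-round ratio 3 and the constant-round ratio $2+\varepsilon$.

The preprocessing in Theorem 1 takes exponential time, as the model permits. Polynomial time should not be expected for any fixed ratio below 2, because the case $p_e\equiv1$ is ordinary vertex cover. Such ratios are NP-hard under the Unique Games Conjecture [KR], and a recent preprint [O] announces the same hardness without the conjecture. Our next theorem reaches this threshold efficiently.

**Theorem 2.** Let the vertices have nonnegative weights, and let $\tau_f$ denote the minimum weight of a fractional vertex cover. There is a randomized zero-round algorithm whose cover has expected weight at most $2\,\mathbb E\,\tau_f(G^*)$. Its preprocessing uses one shared sample of the random graph and takes near-linear time. The factor 2 is optimal against this benchmark.

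**Theorem 3.** On bipartite graphs there is a deterministic zero-round algorithm with polynomial-time preprocessing and ratio $e/(e-1)<1.582$.

**Theorem 4.** On general graphs, every zero-round algorithm, randomized or not, has worst-case ratio at least
$$\frac{e-1+e^{-e}}{e-3/2}>1.464.$$

Thus the optimal zero-round ratio lies between 1.464 and 1.72. We do not determine it exactly.

The analyses in [CDG] compare $C$ with a matching or a fractional cover, so they cannot go below 2. We instead bound the exponential moment $\mathbb E\,t^{\tau(G^*)}$ of the integral optimum, by induction on the vertex set. Sections 2–4 prove Theorem 1, and Sections 5–7 prove Theorems 2–4.

## 2. The algorithm

Put $p_{uv}=0$ for non-edges. For $v\in S\subseteq V$, write $S-v=S\setminus\{v\}$ and
$$r_S(v)=1-\prod_{u\in S-v}(1-p_{uv}).$$
This is the probability that $v$ has a realized neighbor in $S$.

As in [CDG], an ordering $v_1,\dots,v_n$ defines a zero-round algorithm: *a vertex joins $C$ if and only if it has a realized edge to a later vertex.* Every realized edge is covered by its earlier endpoint. With $S_i=\{v_i,\dots,v_n\}$ we have $\mathbb E|C|=\sum_i r_{S_i}(v_i)$.

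Let $c(S)$ be the least expected cost of an ordering for the instance induced on $S$. Then
$$c(\emptyset)=0,\qquad c(S)=\min_{v\in S}\big(r_S(v)+c(S-v)\big).\tag{1}$$

In the algorithm for Theorem 1, all vertices compute the same optimal ordering from (1), breaking ties by a fixed rule, and then use it. It remains to prove that $c(V)\le1.72\,\mathbb E\,\tau(G^*)$.

## 3. The exponential-moment bound

Fix
$$t=0.35,\qquad s=1-t=0.65,\qquad \gamma=0.6104,$$
and define
$$g(S)=\mathbb E\big[t^{\tau(G^*[S])}\big].$$

For a parameter $d>0$ we use the notation
$$q=e^{-d},\qquad r=1-q,\qquad w=1-sr=t+sq=q+tr,$$
$$P_k=e^{-d}\frac{d^k}{k!},\qquad Q_j=\sum_{k=0}^jP_k.$$
We set $Q_j=0$ for $j<0$ and $Q_\infty=1$.

The only numerical input is the following lemma, proved in Section 4.

**Lemma 5.** For every $d>0$ there is $\mu\in(0,1]$ such that
$$Q_j-\mu Q_{j-1}\le q+\mu tr\quad\text{for all integers }j\ge0,\tag{A}$$
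$$1-sr(1-\mu t)\le e^{-\gamma r}.\tag{B}$$

The main step compares $g(S)$ with its values after deleting either a vertex or a random potential neighbor of that vertex.

**Lemma 6 (deletion inequality).** Suppose all $p_e<1$, and let $v\in S$ satisfy $r_S(v)>0$. For $u\in S-v$ let $\lambda_u=-\ln(1-p_{uv})$. Put $d=\sum_u\lambda_u$, so that $r=r_S(v)$. If $\mu\in(0,1]$ satisfies (A), then
$$g(S)\le w(1-\mu t)\,g(S-v)+\mu t\sum_{u\in S-v}\frac{\lambda_u}{d}\,g(S-u).$$

*Proof.* Let $H=G^*[S-v]$. Let $U_1,U_2,\dots$ be random vertices with $\Pr(U_i=u)=\lambda_u/d$, and let $K$ be Poisson with mean $d$. Take $H$, $K$ and all the $U_i$ to be mutually independent.

By Poisson splitting, the numbers of occurrences of the vertices $u$ among $U_1,\dots,U_K$ are independent Poisson variables with means $\lambda_u$. Hence the set $\{U_1,\dots,U_K\}$ contains each $u$ independently with probability $p_{uv}$. (A Poisson representation of the edges is also used in [CDG].)

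Call a set of vertices *free* if it is contained in some minimum vertex cover of $H$. Subsets of free sets are free. Define
$$J=\sup\{k\ge0:\ \{U_1,\dots,U_k\}\text{ is free}\}\in\{0,1,\dots,\infty\}.$$
The variable $K$ is independent of $(H,J)$.

*Step 1: a formula for $g(S)$.* Form $\Gamma$ from $H$ by adding $v$ with neighborhood $N=\{U_1,\dots,U_K\}$. Then $\Gamma$ has the law of $G^*[S]$, and $\tau(\Gamma)\in\{\tau(H),\tau(H)+1\}$.

If $N$ is free, then $\tau(\Gamma)=\tau(H)$. Conversely, a cover of $\Gamma$ of size $\tau(H)$ cannot contain $v$, since removing $v$ would leave a cover of $H$ that is too small. Such a cover is therefore a minimum cover of $H$ containing $N$. So $\tau(\Gamma)=\tau(H)$ exactly when $K\le J$. Averaging over $K$ gives
$$g(S)=\mathbb E\big[t^{\tau(H)}(t+sQ_J)\big].\tag{2}$$

*Step 2: deleting a random vertex.* Form $\Gamma'$ from $H$ by adding $v$ with neighborhood $\{U_2,\dots,U_{K+1}\}$. Then $\Gamma'$ has the law of $G^*[S]$ and is independent of $U_1$. With $T=\tau(\Gamma'-U_1)$, it follows that
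$$\mathbb E\,t^{T}=\sum_u\frac{\lambda_u}{d}\,g(S-u).$$
The following three bounds hold whether or not the $U_i$ are distinct.

- If $J\ge K+1$, then $T\le\tau(H)-1$. Take a minimum cover of $H$ containing $U_1,\dots,U_{K+1}$ and remove $U_1$.
- If $J\ge1$, then $T\le\tau(H)$. Take a minimum cover of $H$ containing $U_1$ and replace $U_1$ by $v$.
- Always $T\le\tau(H)+1$, and $T\le\tau(H)$ if $K=0$.

Put $b_0=tw$, and $b_j=t+sQ_{j-1}$ for $1\le j\le\infty$. Average over $K$, using the first two bounds when $J\ge1$ and the third when $J=0$. Since $t<1$, we get
$$t\sum_u\frac{\lambda_u}{d}\,g(S-u)=\mathbb E\,t^{T+1}\ge\mathbb E\big[t^{\tau(H)}b_J\big].\tag{3}$$

*Step 3: comparison.* We claim that
$$t+sQ_j\le w(1-\mu t)+\mu b_j\qquad(0\le j\le\infty).\tag{4}$$
For $j=0$ both sides equal $w$. For finite $j\ge1$, the right side equals $t+s(q+\mu tr+\mu Q_{j-1})$, so (4) is (A). The case $j=\infty$ follows by taking limits.

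Put $j=J$ in (4), multiply by $t^{\tau(H)}$, and take expectations. The lemma follows from (2), (3) and $\mathbb E\,t^{\tau(H)}=g(S-v)$. ∎

**Proposition 7.** For every $S\subseteq V$, we have $g(S)\le e^{-\gamma c(S)}$.

*Proof.* Both sides are continuous in the edge probabilities, so we may assume all $p_e<1$. We use induction on $|S|$. If $S$ spans no edge of positive probability, both sides equal 1.

Otherwise choose $v\in S$ maximizing $r_S(v)$, and call this maximum $r$. By (1), $c(S-x)\ge c(S)-r$ for every $x\in S$. The induction hypothesis therefore gives
$$g(S-x)\le e^{\gamma r}e^{-\gamma c(S)}\qquad\text{for every }x\in S.$$

Take $\mu$ from Lemma 5 for $d=-\ln(1-r)$. The coefficients on the right side of Lemma 6 are nonnegative, and by (B) their sum is
$$w(1-\mu t)+\mu t=1-sr(1-\mu t)\le e^{-\gamma r}.$$
Hence $g(S)\le e^{-\gamma c(S)}$. ∎

**Proof of Theorem 1.** By Jensen's inequality and Proposition 7,
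$$t^{\mathbb E\tau(G^*)}\le g(V)\le e^{-\gamma c(V)}.$$
Taking logarithms gives $\gamma\,c(V)\le\ln(1/t)\,\mathbb E\,\tau(G^*)$. Finally,
$$\ln(1/t)=1.049822\ldots<1.049888=1.72\,\gamma.\qquad∎$$

## 4. Proof of Lemma 5

Define
$$m(r)=0.174+0.818r-0.167r^2+0.022r^3.$$
On $[0,1]$ this function is increasing and concave, takes values in $(0,1)$, and satisfies $m''\ge-0.334$.

### 4.1 Condition (B) holds whenever $\mu\le m(r)$

Condition (B) is equivalent to
$$\mu\le\frac1t-\frac{1-e^{-\gamma r}}{tsr}.$$
For $x\ge0$ we have $1-e^{-x}\le x-\frac{x^2}2+\frac{x^3}6-\frac{x^4}{24}+\frac{x^5}{120}$. So the right side is at least
$$\Big(\frac1t-\frac{\gamma}{ts}\Big)+\frac{\gamma^2}{2ts}r-\frac{\gamma^3}{6ts}r^2+\frac{\gamma^4}{24ts}r^3-\frac{\gamma^5}{120ts}r^4.$$
Rounding each signed coefficient down, this is at least
$$0.174+0.818r-0.167r^2+0.0254r^3-0.0032r^4\ \ge\ m(r).$$

### 4.2 The worst index in (A)

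Let $D_j=Q_j-\mu Q_{j-1}$. For $j\ge1$,
$$D_j-D_{j-1}=P_{j-1}\,(d/j-\mu).$$
So $D_j$ is maximized at $j=\lfloor d/\mu\rfloor$. Condition (A) always holds for $j=0$, since $D_0=q$. For $j=1$ and $j=2$ it reads, respectively,
$$\mu w-P_1\ge0,\qquad \mu(w+P_1)-P_1-P_2\ge0.\tag{5}$$

### 4.3 The range $0<d\le2.3$

Take $\mu=m(r)$. As a function of $d$, this is concave and is positive at $d=0$. Hence $\mu/d$ is decreasing.

At $d=1.3$ we have $\mu=0.6891\ldots$, and at $d=2.3$ we have $\mu=0.7908\ldots$. Thus $d/\mu<2$ for $d\le1.3$, and $d/\mu<3$ for $d\le2.3$. Also $\mu\le0.54\,d$ for $d\ge1.3$.

It therefore suffices to prove the first inequality of (5) throughout the range, and the second for $1.3\le d\le2.3$. All derivatives below are with respect to $r$. Since $d=-\ln(1-r)$,
$$d'=e^d,\qquad P_1'=1-d,\qquad P_2'=d-d^2/2.$$

**The first inequality.** Let $f_1=mw-P_1$. Explicitly,
$$f_1(r)=0.174+0.7049r-0.6987r^2+0.13055r^3-0.0143r^4+(1-r)\ln(1-r).$$
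For $r\le0.4$, the bound $-(1-r)\ln(1-r)\le r-r^2/2$ gives
$$f_1(r)\ge0.174-0.2951r-0.1987r^2>0.$$
For $0.4\le r<1$, the function $f_1$ is convex, because
$$f_1''=-1.3974+0.7833r-0.1716r^2+\frac1{1-r}>0.$$
Direct evaluation gives $f_1(0.65)>0.0028$ and $-0.004<f_1'(0.65)<0$. The tangent at $0.65$ then shows that $f_1\ge0.0028-0.004\cdot0.35>0$ on this interval.

**The second inequality.** Let $f_2=m(w+P_1)-P_1-P_2$. Then
$$f_2'=m'(w+P_1)-m(d-0.35)-1+d^2/2,$$
$$f_2''=m''(w+P_1)-2m'(d-0.35)+(d-m)e^d,$$
where $m,m',m''$ are evaluated at $r$ and multiply the bracketed terms.

For $1.3\le d\le2.3$ we have $0<w+P_1<1$, $m'\le0.62$, $d-m\ge0.46d$ and $e^d\ge3.66$. Consequently
$$f_2''\ge-0.334-1.24(d-0.35)+1.68d>0.$$
At $r_0=1-e^{-1.8}$, direct evaluation gives $f_2(r_0)>0.0033$ and $-0.031<f_2'(r_0)<0$. Throughout the interval, $r-r_0<0.066$. The tangent at $r_0$ shows that $f_2\ge0.0033-0.031\cdot0.066>0$.

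### 4.4 The range $d\ge2.3$

For fixed $\mu$, let $h_\mu(d)=\max_{j\ge0}D_j$, which is positive.

The function $h_\mu$ is nonincreasing in $d$. Indeed, let $X$ be Poisson with mean $\delta$. Additivity of Poisson variables gives
$$D_j(d+\delta)=\mathbb E\,D_{j-X}(d)\le h_\mu(d),$$
where terms with a negative index are zero.

The right side of (A) equals $\mu t+(1-\mu t)e^{-d}$. So a constant $\mu$ satisfies (A) and (B) for all $d\in[a,b]$ provided that
$$\mu\le m(1-e^{-a})\qquad\text{and}\qquad h_\mu(a)\le\mu t+(1-\mu t)e^{-b}.$$
The following table verifies both conditions on intervals covering $[2.3,\infty)$. By Section 4.2, $h_\mu(a)$ is the single value $D_j(a)$ with $j=\lfloor a/\mu\rfloor$.

| $a$ | $b$ | $\mu$ | $m(1-e^{-a})\ge$ | $j$ | $h_\mu(a)\le$ | $\mu t+(1-\mu t)e^{-b}\ge$ |
|---|---|---|---|---|---|---|
| 2.3 | 2.5 | 0.79 | 0.7908 | 2 | 0.3347 | 0.3358 |
| 2.5 | 2.8 | 0.80 | 0.8011 | 3 | 0.3226 | 0.3237 |
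| 2.8 | 3.1 | 0.81 | 0.8131 | 3 | 0.3117 | 0.3157 |
| 3.1 | 3.5 | 0.82 | 0.8220 | 3 | 0.2959 | 0.3085 |
| 3.5 | $\infty$ | 0.82 | 0.8302 | 4 | 0.2855 | 0.2870 |

This proves Lemma 5 and completes the proof of Theorem 1. ∎

## 5. Factor two from one sample: proof of Theorem 2

We run the local-ratio method of Bar-Yehuda and Even [BE] on a sample, exposing one vertex at a time, and keep the order in which the vertices are processed. Greedy matching by vertex exposure also underlies the ratio 3 in [B+, CDG]. The difference here is that the ordering depends on the sample. Running an algorithm on a sample is a familiar device in stochastic covering [GPRS, GKL].

**Preprocessing.** Let $\omega(v)$ be the weight of $v$. Let $G'$ be an independent copy of $G^*$, shared by all vertices. Start with $S_1=V$, residual weights equal to $\omega$, and $y_e=0$ for all edges. Break all ties by a fixed rule. For $i=1,\dots,n$:

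1. Let $v_i$ be a vertex of least residual weight in $S_i$, and let $\varepsilon_i$ be that residual weight. Put $S_{i+1}=S_i-v_i$.
2. If $v_i$ has a neighbor in $S_{i+1}$ in the graph $G'$, take the first such neighbor $u$. Set $y_{v_iu}=\varepsilon_i$ and subtract $\varepsilon_i$ from the residual weight of $u$.

Then use the ordering $v_1,\dots,v_n$ on $G^*$ as in Section 2. With a heap, the preprocessing takes $O(|E(G')|+n\log n)$ operations once the sample is given.

**Analysis.** Residual weights stay nonnegative by the choice of $v_i$, and
$$\omega(v_i)=\varepsilon_i+\sum_{j<i}y_{v_jv_i}.\tag{6}$$
The edges from $v_i$ to later vertices carry total $y$-value at most $\varepsilon_i$. Hence $\sum_{e\ni v}y_e\le\omega(v)$ for every $v$. By weak LP duality, $Y=\sum_ey_e$ satisfies $Y\le\tau_f(G')$.

Let $r_i=r_{S_i}(v_i)$, and let $X_i$ indicate that step 2 finds a neighbor. The triple $(S_i,v_i,\varepsilon_i)$ is determined by the previously exposed edges, all of which meet $\{v_1,\dots,v_{i-1}\}$. The edges inside $S_i$ are still unexposed. So, conditionally on the history, $X_i$ has mean $r_i$, and
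$$\mathbb EY=\mathbb E\sum_i\varepsilon_iX_i=\mathbb E\sum_i\varepsilon_ir_i.$$

Given $G'$, the cover of $G^*$ has expected weight $\sum_i\omega(v_i)r_i$. By (6) and $r_i\le1$, this is at most $\sum_i\varepsilon_ir_i+Y$. Therefore
$$\mathbb E\,\omega(C)\le2\,\mathbb EY\le2\,\mathbb E\,\tau_f(G^*).$$

For optimality, take $K_n$ with unit weights and $p_e\equiv1$. Every cover has at least $n-1$ vertices, while $\tau_f=n/2$. ∎

## 6. Bipartite graphs: proof of Theorem 3

This proof combines polymatroid intersection with a proposal argument known from stochastic matching [GKS].

Let $L$ and $R$ be the two sides, and let $\delta(v)$ be the set of edges at $v$. For $A\subseteq E$ define
$$f_L(A)=\sum_{v\in L}\Big(1-\prod_{e\in A\cap\delta(v)}(1-p_e)\Big),$$
and define $f_R$ in the same way. Both functions are monotone and submodular, and both vanish on $\emptyset$.

Assign the edges of $A$ to their left endpoints and all other edges to their right endpoints. A vertex joins $C$ when one of its assigned edges is realized. The expected cost is $f_L(A)+f_R(E\setminus A)$. This is a submodular function of $A$, so it can be minimized in polynomial time [GLS]. The algorithm uses a minimizer.

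By Edmonds' polymatroid intersection theorem [E], the minimum equals
$$\max\{x(E):\ x\ge0,\ x(A)\le f_L(A)\text{ and }x(A)\le f_R(A)\text{ for all }A\subseteq E\}.$$
Fix a maximizer $x$.

For $v\in L$, the restriction of $x$ to $\delta(v)$ lies in the polymatroid of $A\mapsto1-\prod_{e\in A}(1-p_e)$. By the greedy description of polymatroids [E], each extreme point arises from an ordered subset $e_1,\dots,e_k$ of $\delta(v)$. It gives $e_i$ the value $p_{e_i}\prod_{j<i}(1-p_{e_j})$ and all other edges the value 0. These values are the selection probabilities of the rule "select the first realized edge in the list".

By mixing such rules, each $v\in L$ can select at most one realized edge so that every $e\in\delta(v)$ is selected with probability $x_e$. The selections of different left vertices are independent.

Each $u\in R$ has $x(\delta(u))\le1$. So $u$ is incident to a selected edge with probability at least
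$$1-e^{-x(\delta(u))}\ge(1-1/e)\,x(\delta(u)).$$
Keeping one selected edge at each such $u$ gives a matching of $G^*$. Hence
$$\mathbb E\,\tau(G^*)\ge(1-1/e)\,x(E)=(1-1/e)\,\mathbb E|C|.\qquad∎$$

## 7. The lower bound: proof of Theorem 4

Fix $0<\alpha<e$. Take $G=K_n$ with all edge probabilities equal to $p=\alpha/n$, and let $n\to\infty$.

**Cost of any algorithm.** There are finitely many realizations, and each has positive probability. So almost every fixing of the random bits gives a deterministic algorithm that is correct on all realizations. It suffices to bound the cost of such an algorithm.

Call $u$ *responsible* for an edge $uv$ if $u$ joins $C$ whenever $uv$ is realized. Every edge has a responsible endpoint. Otherwise, each of $u$ and $v$ would have a local view containing $uv$ in which it stays out of $C$. These two views overlap only in the edge $uv$, so they occur together in some realization, and $uv$ is then uncovered.

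Orient each edge away from a responsible endpoint, and let $o_1\le\dots\le o_n$ be the out-degrees. Then $\mathbb E|C|\ge\sum_i\varphi(o_i)$, where $\varphi(x)=1-(1-p)^x$.

For every $k$ we have $\sum_{i\le k}o_i\ge\binom k2$, with equality at $k=n$. Thus $(o_i)$ is majorized by $(0,1,\dots,n-1)$. Since $\varphi$ is concave, Karamata's inequality gives
$$\mathbb E|C|\ge\sum_{i=0}^{n-1}\varphi(i)=\Big(1-\frac{1-e^{-\alpha}}{\alpha}+o(1)\Big)n.$$

**The optimum.** Let $W>0$ solve $We^W=\alpha$. We use the theorem of Karp and Sipser [KS] (see also [AFP]). For $\alpha<e$, the following hold in $G(n,\alpha/n)$ with probability tending to 1:

- The maximum matching has size $\big(1-\frac{2W+W^2}{2\alpha}+o(1)\big)n$.
- Repeatedly deleting a degree-one vertex together with its neighbor leaves $o(n)$ non-isolated vertices.

The deleted pairs form a matching. The deleted neighbors, together with the remaining non-isolated vertices, form a vertex cover. Hence
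$$\mathbb E\,\tau(G^*)\le\Big(1-\frac{2W+W^2}{2\alpha}+o(1)\Big)n.$$

Let $n\to\infty$ and then $\alpha\uparrow e$, so that $W\to1$. The quotient of the two bounds tends to
$$\frac{1-(1-e^{-e})/e}{1-3/(2e)}=\frac{e-1+e^{-e}}{e-3/2}=1.4645\ldots\qquad∎$$

## References

- [AFP] J. Aronson, A. Frieze, B. Pittel. Maximum matchings in sparse random graphs: Karp–Sipser revisited. *Random Structures & Algorithms* 12, 1998.
- [AGLW] M. Adamczyk, F. Grandoni, S. Leonardi, M. Włodarczyk. When the optimum is also blind: a new perspective on universal optimization. arXiv:1707.01702.
- [B+] J. van den Brand, I. L. Gørtz, C. Pabbaraju, D. Panigrahi, C. Stein, M. Stouras, O. Svensson, A. Vakilian. An optimal algorithm for stochastic vertex cover. STOC 2026. arXiv:2603.27795.
- [BE] R. Bar-Yehuda, S. Even. A local-ratio theorem for approximating the weighted vertex cover problem. *Annals of Discrete Mathematics* 25, 1985.
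- [CDG] K. Censor-Hillel, A. Dudeja, G. Giakkoupis. Distributed stochastic graph algorithms. arXiv:2605.21248.
- [DDH] M. Derakhshan, N. Durvasula, N. Haghtalab. Stochastic minimum vertex cover in general graphs: a 3/2-approximation. arXiv:2302.02567.
- [E] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.
- [GKL] A. Gupta, G. Kehne, R. Levin. Set covering with our eyes wide shut. arXiv:2304.02063.
- [GKS] B. Gamlath, S. Kale, O. Svensson. Beating greedy for stochastic bipartite matching. SODA 2019.
- [GLS] M. Grötschel, L. Lovász, A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1, 1981.
- [GPRS] A. Gupta, M. Pál, R. Ravi, A. Sinha. Boosted sampling: approximation algorithms for stochastic optimization. STOC 2004.
- [KR] S. Khot, O. Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. *Journal of Computer and System Sciences* 74, 2008.
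- [KS] R. Karp, M. Sipser. Maximum matchings in sparse random graphs. FOCS 1981.
- [O] OpenAI. The factor-two hardness threshold for vertex cover. Preprint, September 2026, github.com/openai/math.
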